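\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sfp}{{\mathsf p}}
\newcommand{\sfh}{{\mathsf h}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
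\title[Class groups of symmetric groups]{On the locally free class group
of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symmetric group or, more generally, a finite product of
symmetric and hyperoctahedral groups. The locally free class group of
$\Z S_n$ has been studied by Reiner, Ullom, Taylor and Oliver, and the
odd part of its order is known. We determine the group $\Cl(\Z G)$
itself, including its $2$-primary part. It is the direct sum, over the
conjugacy classes $\lambda$ of $G$, of the groups
$(\Z/N_\lambda)^\times/\{\pm1\}$, where $N_\lambda$ is an integer that
can be read off from the cycle type of $\lambda$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $G$ be a finite group, and write $\Cl(\Z G)$ for the locally free
class group of $\Z G$. This finite abelian group is the same as the
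reduced projective class group $\widetilde K_0(\Z G)$. It contains the
classes of rings of integers of tame $G$-extensions of number fields,
and the finiteness obstructions of finitely dominated spaces with
fundamental group $G$. If $\Q G$ is a product of matrix algebras over
$\Q$, then its elements correspond bijectively to the isomorphism
classes of projective $\Z G$-modules of any given positive rank (see
\cite[\S\S49--51]{CR}).

The problem of computing this group for the symmetric group $S_n$ goes
back to the 1970s. Small cases were treated by I.~Reiner and S.~Ullom
\cite{RU} (see also \cite{EM}). Ullom \cite{U} obtained lower bounds
from Swan modules, and M.~Taylor \cite{T79} made a closer study of the
odd torsion. Their work yields the following result.

\begin{theorem}\label{T:old}
An odd prime $p$ divides $|\Cl(\Z S_n)|$ if and only if $p\le n/2$. \qed
\end{theorem}

R.~Oliver \cite{O83} later obtained general results at odd primes which
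determine the order of $\Cl(\Z S_n)$ up to a power of $2$. For
individual groups of moderate size there are algorithms due to W.~Bley
with R.~Boltje and with S.~Wilson \cite{BB,BW}. As far as we know,
neither the $2$-part of the order of $\Cl(\Z S_n)$ nor the isomorphism
type of the group has been determined for general $n$.

We solve this problem for every $n$. The method applies equally to the
hyperoctahedral groups $B_n=C_2\wr S_n$ and to products, so we suppose
from now on that
\[
G=W_1\times\cdots\times W_r,
\]
where each $W_i$ is a symmetric or a hyperoctahedral group.

Every element of $G$ is a product of disjoint cycles, and in a
hyperoctahedral factor a cycle may be positive or negative. We say that
two cycles are of the same \emph{kind} if they lie in the same factor and
have the same length and sign. A cycle of kind $c$ and length $k$ has
order $o(c)=k$ if it is positive, and $o(c)=2k$ if it is negative. A
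conjugacy class $\lambda$ is determined by the numbers $m_c(\lambda)$ of
its cycles of each kind. For $G=S_n$, a kind is just a positive integer,
and $m_c(\lambda)$ is its multiplicity in the partition $\lambda$.

\begin{definition}\label{D:N}
For a prime $p$, let $s_p(m)$ be the sum of the base $p$ digits of $m$,
and let $o(c)_p$ be the $p$-part of $o(c)$. Set
\[
a_p(\lambda):=\sum_c s_p(m_c(\lambda))\,\frac{o(c)_p-1}{p-1}.
\]
Call $\lambda$ \emph{exceptional} if exactly one kind $c$ of even order
occurs in it, $m_c(\lambda)=2^i$ for some $i\ge0$, and either
$o(c)_2=4$, or $o(c)_2=2$ and $i\ge1$. Set $e_2(\lambda):=2$ if
$\lambda$ is exceptional, and $e_p(\lambda):=a_p(\lambda)$ in all other
cases. Finally, set
\[
N_\lambda:=\prod_p p^{e_p(\lambda)}.
\]
\end{definition}

Our main result is as follows.

\begin{theorem}\label{T:main}
There is an isomorphism
\[
\Cl(\Z G)\simeq\bigoplus_\lambda\,(\Z/N_\lambda)^\times/\{\pm1\},
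\]
where $\lambda$ runs over the conjugacy classes of $G$.
\end{theorem}

\begin{corollary}\label{C:order}
Let $\varphi$ denote Euler's function. For $n\ge2$ we have
\[
|\Cl(\Z S_n)|=4\prod_{\lambda\vdash n}
\frac{\varphi(\lambda_1\lambda_2\cdots)}{2}.
\]
\end{corollary}

\begin{example}
The group $\Cl(\Z S_n)$ is trivial for $n\le4$. The next five values are
\[
\begin{array}{c|l}
n&\Cl(\Z S_n)\\ \hline
5&\Z/2\\
6&\Z/2\oplus\Z/4\oplus\Z/3\\
7&(\Z/2)^4\oplus\Z/4\oplus(\Z/3)^2\\
8&(\Z/2)^5\oplus(\Z/4)^3\oplus\Z/32\oplus(\Z/3)^3\\
9&(\Z/2)^7\oplus(\Z/4)^6\oplus\Z/32\oplus(\Z/3)^5\oplus\Z/27.
\end{array}
\]
For $G=S_2^r$, Theorem \ref{T:main} gives
$\bigoplus_{j\ge3}(\Z/2^{j-2})^{\binom rj}$, which is a theorem of
C.~T.~C.~Wall \cite{W}. For $B_3\simeq S_4\times S_2$, $B_2\times S_2$ and
$S_3\times S_2^2$ it gives $\Z/4$, $\Z/4$ and $(\Z/2)^2$ respectively
(cf.\ \cite{LO}). \qed
\end{example}

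Along the way we compute the torsion subgroups of the local relative
algebraic $K$-groups.

\begin{theorem}\label{T:local}
For every prime $p$ there is an isomorphism
\[
K_0(\Z_pG,\Q_p)_{\mathrm{tors}}\simeq
\bigoplus_\lambda\,(\Z/p^{e_p(\lambda)})^\times.
\]
\end{theorem}

The proofs start from the group logarithm of Taylor and Oliver
\cite{T84,O88}, which replaces determinants of units by a lattice
defined in terms of the Adams operator $\psi_p$. We find the elementary
divisors of this lattice by constructing a valuation on symmetric
functions for which the transpose of $\psi_p$ is a contraction away from
the $p$-regular classes. The valuation comes from a basis built with
A.~Joyal's operator $\delta$ \cite{J}. (Bases of symmetric functions
adapted to one prime also occur in the work of D.~Hill and A.~Evseev on
Cartan invariants \cite{H,E}.) At $p=2$ two further issues arise. The
contraction estimate is borderline, which accounts for the exceptional
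classes. Moreover, the logarithm forgets the signs of determinants, and
we recover these from a one-parameter family of Artin--Hasse
exponentials.

\begin{remark}
We do not claim that the isomorphisms above are canonical. The
alternating groups and the Weyl groups of type $D$ are not treated here.
\qed
\end{remark}

The paper is arranged as follows. Section \ref{S:det} recalls the
description of class groups by determinants, and applies the logarithm.
In Section \ref{S:basis} we construct the basis, and in Section
\ref{S:adams} we use it to analyse the Adams operator. Section
\ref{S:sign} deals with signs. The results stated above are proved in
Section \ref{S:proof}.
\medskip

\noindent{\bf Notation and conventions.}
We write $R_G$ for the group of virtual characters of $G$. The field $\Q$
and all the fields $\F_p$ are splitting fields for $G$. In particular,
two elements of $G$ that generate the same cyclic subgroup are conjugate.

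In Sections \ref{S:det}--\ref{S:sign} a prime $p$ is fixed. We write $v$
for the $p$-adic valuation, and we abbreviate $a_p$ and $e_p$ to $a$ and
$e$. A class is \emph{regular} if its elements have order prime to $p$,
and \emph{singular} otherwise. Thus $\lambda$ is regular if and only if
$a(\lambda)=0$. The \emph{regular part} of $\lambda$ is the class of the
$p'$-parts of its elements.

\section{Determinants and logarithms}\label{S:det}

In this section we reduce the computation of $\Cl(\Z G)$, apart from
signs, to a question about lattices.

For $u\in(\Z_pG)^\times$, let $\Det(u)\in\Hom(R_G,\Z_p^\times)$ send the
character of a representation to the determinant of $u$ in that
representation. Set
\[
T_p:=\Hom(R_G,\Z_p^\times)/\Det((\Z_pG)^\times),\qquad
S:=\Hom(R_G,\{\pm1\}).
\]
The group $T_p$ is finite, is trivial if $p\nmid|G|$, and is the torsion
subgroup of
\[
K_0(\Z_pG,\Q_p)\simeq\Hom(R_G,\Q_p^\times)/\Det((\Z_pG)^\times).
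\]
Since $\Q$ splits $G$ and has class number one, A.~Fr\"ohlich's
description of the class group (see \cite[Chapter I]{F} or
\cite[\S52]{CR}) takes the form
\begin{equation}\label{E:hom}
\Cl(\Z G)\simeq\Coker\Bigl(S\to\bigoplus_pT_p\Bigr).
\end{equation}

Let $J$ be the Jacobson radical of $\Z_pG$, and set
\[
U:=\Hom(R_G,1+p\Z_p),\qquad D:=\Det(1+J).
\]
Let $R_G^{(p)}$ be the direct summand of $R_G$ consisting of the virtual
characters that vanish on all regular classes.

\begin{lemma}\label{L:tame}
The group $D$ is the Sylow pro-$p$ subgroup of $\Det((\Z_pG)^\times)$.
We have
\[
T_p\simeq U/D\oplus\Hom(R_G^{(p)},\F_p^\times),
\]
where the second projection is given by restriction and reduction modulo
$p$.
\end{lemma}

\begin{proof}
Elements of $J$ act nilpotently on $\F_pG$-modules, so $D\subseteq U$.
The ring $\Z_pG/J$ is a product of matrix algebras over $\F_p$, and its
unit group is generated by transvections and diagonal matrices. After
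lifting idempotents, we may lift these to unipotent elements and to
elements of order prime to $p$ respectively. This proves the first claim.

The same description of $\Z_pG/J$ shows that the image of
$\Det((\Z_pG)^\times)$ in $\Hom(R_G,\F_p^\times)$ consists of the
homomorphisms that factor through the decomposition map. That map is
surjective with kernel $R_G^{(p)}$, and the second claim follows.
\end{proof}

Set $\Lambda:=\Hom(R_G,\Z_p)$ and $V:=\Hom(R_G,\Q_p)$. For $y\in\Q_pG$,
define $[y]\in V$ by $[y](\chi)=\chi(y)$, and write $x_\lambda:=[g]$ for
$g\in\lambda$. The $x_\lambda$ form a basis of $V$, and we write
$P\subseteq\Lambda$ for their $\Z_p$-span.

Let $\Phi$ be the transpose of the Adams operator $\psi_p$, so that
$\Phi[g]=[g^p]$. All sufficiently large powers of $\Phi$ are equal to the
projection $\rho$ that sends $x_\lambda$ to $x_\nu$, where $\nu$ is the
regular part of $\lambda$. We may therefore define
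\[
\Psi:=p^{-1}\Phi,\qquad L:=(1-\Psi)^{-1}P.
\]

If $p$ is odd, then $\log:U\to p\Lambda$ is an isomorphism. If $p=2$,
then $\log$ maps $U$ onto $4\Lambda$ with kernel $S$. Let
$E(t)=\exp(\sum_{j\ge0}t^{p^j}/p^j)\in\Z_p[[t]]$ be the Artin--Hasse
exponential. As $E(t)-1$ has a compositional inverse in $\Z_p[[t]]$,
every element of $1+J$ has the form $E(y)$ with $y\in J$.

\begin{lemma}\label{L:dwork}
Let $y\in J$. Set $\ell_j:=p^{-j}[y^{p^j}]$ for $j\ge0$, and
$\ell_{-1}:=0$. Then $\xi_j:=\ell_j-\Psi\ell_{j-1}$ lies in $P$ for all
$j\ge0$, and
\[
\log\Det(E(y))=\sum_{j\ge0}\ell_j\in L.
\]
\end{lemma}

\begin{proof}
This is the usual argument for the integrality of the group logarithm.
Let $j\ge1$. Expand $y^{p^j}$ as a sum over words in the elements of $G$,
and group the words into orbits under rotation. An orbit of size $p^i$
arises from a primitive word of length $p^i$, with product $h\in G$ and
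coefficient $b\in\Z_p$, say. It contributes
$p^ib^{p^{j-i}}[h^{p^{j-i}}]$ to $[y^{p^j}]$. If $i<j$, then the same
word contributes $p^ib^{p^{j-i-1}}[h^{p^{j-i}}]$ to $\Phi[y^{p^{j-1}}]$,
and the two contributions agree modulo $p^jP$. Hence $\xi_j\in P$.
Finally, $\ell_j\to0$ and $(1-\Psi)\sum\ell_j=\sum\xi_j$.
\end{proof}

We shall need the following theorem of Oliver \cite[Theorem 6.6]{O88}.

\begin{theorem}\label{T:oliver}
Let $A$ be the ring of integers of a finite unramified extension of
$\Q_p$, with Frobenius automorphism $\sigma$. Let $\pi$ be a finite
$p$-group, and set $\epsilon:=(-1)^{p-1}$. Define $\Phi$ on
$A\pi/[A\pi,A\pi]$ by $\Phi(bh)=\sigma(b)h^p$. Then, as $u$ runs over the
units of $A\pi$ that are congruent to $1$ modulo the radical, the
elements $(1-p^{-1}\Phi)\log u$ make up the kernel of
\[
\omega:A\pi/[A\pi,A\pi]\to\langle\epsilon\rangle\times\pi^{\mathrm{ab}},
\qquad \sum_hb_hh\mapsto\prod_h(\epsilon,h)^{\Tr_{A/\Z_p}(b_h)}.
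\]
\end{theorem}

\begin{proposition}\label{P:index}
If $p$ is odd, then $\log D=L$. If $p=2$, then $[L:\log D]\le2^{n_0}$,
where $n_0$ is the number of classes $\lambda$ with $e(\lambda)\le1$.
\end{proposition}

\begin{proof}
Write $P=\bigoplus_\nu P_\nu$, where $P_\nu$ is spanned by the $x_\lambda$
with regular part $\nu$. Fix $g\in\nu$ and a Sylow $p$-subgroup $\pi$ of
$C_G(g)$. The map $z\mapsto[gz]$ sends $\Z_p\pi$ onto $P_\nu$.

The ring $\Z_p\langle g\rangle$ is a product of unramified rings $A$, on
each of which $g\mapsto g^p$ induces $\sigma$. If $z\in\Z_p\pi$ satisfies
$\omega(z)=1$, then in each factor $A\pi$ we have
$\omega(gz)=\omega(z)^{\Tr(g)}=1$. Theorem \ref{T:oliver} therefore
provides a unit $u$ of $\Z_p[\langle g\rangle\times\pi]$, with $u-1$
topologically nilpotent, such that $(1-\Psi)\log\Det(u)=[gz]$. By Lemma
\ref{L:tame}, $\Det(u)\in D$.

If $h,h'\in\pi$ are conjugate in $C_G(g)$, then $[g(h-h')]=0$, while
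$\omega(h-h')=(1,hh'^{-1})$. By the focal subgroup theorem, the image of
$P_\nu$ in $P/(1-\Psi)\log D$ is thus a quotient of
\begin{equation}\label{E:obs}
\langle\epsilon\rangle\times(C_G(g)^{\mathrm{ab}}\otimes\Z_p).
\end{equation}

Now $C_G(g)=\prod_cZ_c\wr S_{m_c(\nu)}$. Here, if $c$ has length $k$
(which is prime to $p$), then $Z_c$ is abelian of order $k$ in a
symmetric factor, and of order $2k$ in a hyperoctahedral factor. So
\eqref{E:obs} is trivial if $p$ is odd. If $p=2$, its order has one
factor $2$ from $\epsilon$, one for each $c$ with $m_c(\nu)\ge2$, and one
for each $c$ in a hyperoctahedral factor with $m_c(\nu)\ge1$. These
factors correspond to the classes with regular part $\nu$ and $e\le1$.
Indeed, those classes are $\nu$ itself, the classes obtained by replacing
two cycles of one kind by a positive cycle of twice the length, and the
classes obtained by making one cycle negative.
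\end{proof}

\section{An adapted basis}\label{S:basis}

We now construct a basis of $\Lambda$ which, after rescaling, is also a
basis of $P$.

Keep the types of the factors $W_i$ fixed, and let their degrees vary.
The direct sums of the resulting modules $P\subseteq\Lambda\subseteq V$
are graded rings $\cP\subseteq\cS\subseteq\cV$, with multiplication dual
to restriction of characters. The Frobenius character formula and its
analogue for wreath products (see \cite[Chapter I, \S7 and Appendix B]{M})
identify $\cS$ with a tensor product of rings of symmetric functions over
$\Z_p$. There is one alphabet $X$ for each symmetric factor, and there
are two alphabets $X,Y$ for each hyperoctahedral factor. We have
\[
x_\lambda=\prod_cx_c^{m_c(\lambda)},\qquad
x_c=\sfp_k(X)\quad\text{or}\quad x_c=\sfp_k(X)\pm\sfp_k(Y),
\]
where $k$ and $\pm$ are the length and sign of $c$, and $\sfp_k$ is the
$k$-th power sum. Thus $\cP=\Z_p[x_c]$ and $\cV=\Q_p[x_c]$ are polynomial
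rings, and $\Phi$ and $\rho$ are ring endomorphisms. By a \emph{monomial}
we mean one of the $x_\lambda$.

Write $pc$ for the kind obtained from $c$ by multiplying its length by
$p$. Let $F$ be the endomorphism of $\cS$ that raises each letter to the
$p$-th power. Then $Fx_c=x_{pc}$, and the operator
\[
\delta(f):=(Ff-f^p)/p
\]
preserves $\cS$ and commutes with $F$. The $p$-th power of a cycle of
kind $pc$ is a product of $p$ cycles of kind $c$, so
\begin{equation}\label{E:PhiF}
\Phi F(q)=q^p\quad\text{for every monomial }q.
\end{equation}

Say that $c$ has \emph{level} $j$ if $o(c)_p=p^j$. Every kind of level
$j\ge1$ is uniquely of the form $p^{j-1}c$ with $c$ of level one.

\begin{definition}
For $c$ of level one, $i\ge0$ and $j\ge1$, set
\[
y_{i,j}=y^c_{i,j}:=F^i\delta^{j-1}\Bigl(\frac{x_c-\Phi x_c}{p}\Bigr),
\qquad \kappa_j:=\frac{p^j-1}{p-1}.
\]
For a class $\lambda$, write $m_{p^{j-1}c}(\lambda)=\sum_im^c_{i,j}p^i$
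with $0\le m^c_{i,j}<p$, and set
\[
y_\lambda:=\prod_{c\text{ of level }0}x_c^{m_c(\lambda)}
\prod_{c\text{ of level }1}\ \prod_{i,j}(y^c_{i,j})^{m^c_{i,j}}.
\]
Note that $a(\lambda)=\sum_{c,i,j}m^c_{i,j}\kappa_j$. \qed
\end{definition}

These elements lie in $\cS$. Indeed, if $c=pc_0$, then
$y_{0,1}=\delta(x_{c_0})$. Otherwise $p=2$, the kind $c$ is negative of
odd length $k$, and $y_{0,1}=-\sfp_k(Y)$. By definition,
\begin{equation}\label{E:rec}
p\,y_{i,j+1}=y_{i+1,j}-y_{i,j}^p.
\end{equation}
Both $q_i:=F^i\Phi x_c$ and $q_i+py_{i,1}=F^ix_c$ are monomials, and
$q_0$ is regular. Using \eqref{E:PhiF}, we obtain
\begin{equation}\label{E:base}
\Phi y_{0,1}=0,\qquad p\,\Phi y_{i+1,1}=(q_i+py_{i,1})^p-q_i^p.
\end{equation}

\begin{proposition}\label{P:basis}\
\begin{itemize}
\item[(a)] The element $y_\lambda$ is a $\Q_p$-linear combination of
monomials $x_\mu$ for which $\mu$ and $\lambda$ have the same regular
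part. If $\lambda$ is singular, then $\rho(y_\lambda)=0$.
\item[(b)] The $y_\lambda$ form a $\Z_p$-basis of $\cS$.
\item[(c)] The $p^{a(\lambda)}y_\lambda$ form a $\Z_p$-basis of $\cP$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Grade $\cV$ by the monoid of regular monomials, giving $q$ the degree
$\rho(q)$. By \eqref{E:PhiF}, $F$ and $\delta$ raise degrees to the
$p$-th power. Hence $y^c_{i,j}$ is homogeneous of the same degree as
$(x_{p^{j-1}c})^{p^i}$, which gives the first claim. Since
$\rho\Phi=\rho$, induction on $i$ in \eqref{E:base} shows that
$\rho(y_{i,1})=0$. Then \eqref{E:rec} gives $\rho(y_{i,j})=0$ for all
$j$.

(b) The ring $\cS$ is a polynomial ring on the complete symmetric
functions $\sfh_k$ of the various alphabets. Modulo decomposable elements
we have $\sfp_k\equiv k\sfh_k$, and $\delta(f)\equiv Ff/p$ for $f$
homogeneous of positive degree. Consider the elements $x_c$ of level zero
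and the elements $y^c_{0,j}$; there is one of these for each kind. The
one belonging to a kind of length $k$ is congruent to a unit multiple of
$\sfh_k(X)$ in a symmetric factor. In a hyperoctahedral factor it is
congruent to a unit multiple of $\sfh_k(X)\pm\sfh_k(Y)$, except that for
$p=2$ and a negative kind we get $\sfh_k(Y)$. These elements are
therefore polynomial generators of $\cS$. As
$y_{i,j}\equiv y_{0,j}^{p^i}\pmod{p\cS}$, the $y_\lambda$ reduce to the
resulting basis of $\cS/p\cS$. Now apply Nakayama's lemma in each degree.

(c) Set $z^c_i:=py^c_{i,1}=x_{p^ic}-q_i$. A triangular change of
variables shows that $\cP$ is the polynomial ring on the $x_c$ of level
zero and the $z^c_i$. Since $\kappa_{j+1}=p\kappa_j+1$, \eqref{E:rec}
gives
\[
p^{\kappa_{j+1}}y_{i,j+1}=p^{p\kappa_j}y_{i+1,j}-(p^{\kappa_j}y_{i,j})^p.
\]
By induction, $p^{\kappa_j}y^c_{i,j}$ lies in $\cP$ and is congruent to
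$\pm(z^c_i)^{p^{j-1}}$ modulo $p\cP$. Up to sign,
$p^{a(\lambda)}y_\lambda$ is therefore congruent to the product of
generators in which $x_c$ has exponent $m_c(\lambda)$ and $z^c_i$ has
exponent $\sum_jm^c_{i,j}p^{j-1}$. Every product of generators arises
exactly once in this way, and the claim follows.
\end{proof}

\section{The Adams operator}\label{S:adams}

The aim of this section is to find the position of $L$ inside $\Lambda$.
We use a valuation that lies halfway between those defined by $\cS$ and
by $\cP$, namely
\[
w\Bigl(\sum_\lambda b_\lambda y_\lambda\Bigr):=
\min_\lambda\bigl(2v(b_\lambda)-a(\lambda)\bigr).
\]
Thus $w(pf)=w(f)+2$ and $w(y_{i,j})=-\kappa_j$.

\begin{lemma}\label{L:w}
For $f,f'\in\cV$ we have $w(ff')\ge w(f)+w(f')$. For every monomial $q$
we have $w(q)\ge0$ and $w(q-\rho(q))\ge1$.
\end{lemma}

\begin{proof}
Set $s:=a(\lambda)+a(\lambda')$. The product $y_\lambda y_{\lambda'}$ lies
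in both $\cS$ and $p^{-s}\cP$. Its coefficient $b_\mu$ therefore satisfies
$v(b_\mu)\ge0$ and $v(b_\mu)\ge a(\mu)-s$. Adding these inequalities
gives $w(y_\lambda y_{\lambda'})\ge-s$, which proves the first claim. The
others hold because $w(p^{a(\lambda)}y_\lambda)=a(\lambda)$, and because
$\Ker\rho$ is spanned by the singular $y_\lambda$.
\end{proof}

\begin{lemma}\label{L:est}\
\begin{itemize}
\item[(a)] Modulo elements with $w\ge0$, we have
\begin{align*}
\Psi y_{i+1,1}&\equiv\rho(q_i)^{p-1}y_{i,1}&&\text{if $p$ is odd},\\
\Psi y_{i+1,1}\equiv\Psi(2y_{i,2})
&\equiv\rho(q_i)y_{i,1}+y_{i+1,1}-2y_{i,2}&&\text{if $p=2$}.
\end{align*}
\item[(b)] We have $w(\Phi y_{i,j})\ge2-\kappa_j$. The inequality is
strict if $j\ge3$, or if $j=2$ and $p$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $q=q_i$ and $y=y_{i,1}$. By \eqref{E:base},
\[
\Psi y_{i+1,1}=q^{p-1}y+\sum_{l=2}^{p-1}\binom pl p^{l-2}q^{p-l}y^l
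+p^{p-2}y^p.
\]
By Lemma \ref{L:w}, we may replace $q$ by $\rho(q)$ in the first term,
and the $l$-th term of the sum has $w\ge2(l-1)-l\ge0$. Also
$y^p=y_{i+1,1}-py_{i,2}$, so the last term has $w=p-3$. This gives the
formulae for $\Psi y_{i+1,1}$. In particular, $w(\Psi y_{i,1})\ge-1$ for
all $i$. If $p=2$, then \eqref{E:rec} gives
\[
\Psi(2y_{i,2})=\Psi y_{i+1,1}-2(\Psi y_{i,1})^2,
\]
and the last term has $w\ge0$.

(b) The case $j=1$ has just been proved. If the inequality holds for $j$,
then applying $\Phi$ to \eqref{E:rec} gives
\[
w(\Phi y_{i,j+1})\ge\min\bigl(2-\kappa_j,\ p(2-\kappa_j)\bigr)-2
=\min(p^j,2p-1)-\kappa_{j+1}.
\]
The final minimum is $2$ if $(p,j)=(2,1)$, and is at least $3$ otherwise.
\end{proof}

We now return to the fixed group $G$. Let $I\subseteq V$ be the span of
the singular $y_\lambda$, and set $I_m:=\{f\in I:w(f)\ge m\}$. Since
$a(\lambda)\ge1$ for singular $\lambda$, we have
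\begin{equation}\label{E:I}
I_0\subseteq p\Lambda,\qquad I_2\subseteq p^2\Lambda.
\end{equation}
The operator $\Psi$ is nilpotent on $I$, and is multiplication by $1/p$
on the span of the regular $y_\lambda=x_\lambda$.

Call $\lambda$ \emph{special} if $a(\lambda)=1$, or if $p=2$ and
$\lambda$ is exceptional. The special classes fall into strings, as
follows. Fix a regular class $\nu$ of $G$ and a kind $c$ of level one.
Let $\alpha_i$ be the basis element with regular part $\nu$ that has the
form $x_\mu y^c_{i,1}$ with $\mu$ regular, if there is one. If $\alpha_i$
exists, then so do $\alpha_0,\dots,\alpha_{i-1}$. For $p=2$ and $i\ge1$,
set
\[
\beta_i:=2x_\mu y^c_{i-1,2},
\]
with the same $\mu$. As $\nu$ and $c$ vary, the $\alpha_i$ run over the
$y_\lambda$ with $a(\lambda)=1$, and the $\beta_i/2$ run over the
exceptional $y_\lambda$ with $a(\lambda)=3$. We have
$w(\alpha_i)=w(\beta_i)=-1$. For $p=2$, the classes with $e=1$ are those
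of the $\alpha_0$, and all other special classes have $e=2$.

\begin{proposition}\label{P:psi}
We have $\Psi I_m\subseteq I_m$ for all $m$. If $\lambda$ is singular but
not special, then $w(\Psi y_\lambda)>w(y_\lambda)$. In each string
$\Psi\alpha_0=0$, and for $i\ge1$ we have, modulo $I_0$,
\begin{align*}
\Psi\alpha_i&\equiv\alpha_{i-1}&&\text{if $p$ is odd},\\
\Psi\alpha_i\equiv\Psi\beta_i&\equiv\alpha_{i-1}+\alpha_i+\beta_i
&&\text{if $p=2$}.
\end{align*}
\end{proposition}

\begin{proof}
If $y_\lambda$ contains at least two factors $y^c_{i,j}$, counted with
multiplicity, then Lemmas \ref{L:w} and \ref{L:est}(b) give
$w(\Phi y_\lambda)\ge w(y_\lambda)+4$. If it contains exactly one, then
all the assertions follow from Lemma \ref{L:est}, since $\Phi$ fixes
regular monomials.
\end{proof}

It follows that $1-\Psi$ is an automorphism of each $I_m$. For $p=2$ we
have $(1-\Psi)\beta_i\equiv\alpha_i-\alpha_{i-1}$ modulo $I_0$, and so
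\begin{equation}\label{E:inv}
(1-\Psi)^{-1}\alpha_i\equiv\alpha_0+\beta_1+\dots+\beta_i\pmod{I_0}.
\end{equation}

\begin{proposition}\label{P:two}
Suppose that $p=2$, and let $B$ be the $\Z_2$-span of the $y_\lambda$
with $e(\lambda)\le1$.
\begin{itemize}
\item[(a)] We have $L+4\Lambda=2B+4\Lambda$.
\item[(b)] If $\ell\in L\cap8\Lambda$, then
$(1-\Psi)^{-1}\Psi\ell\in4\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
The lattice $L$ has the basis $(1-\Psi)^{-1}2^{a(\lambda)}y_\lambda$.
This element is equal to $2y_\lambda$ if $a(\lambda)=0$, and lies in
$I_2$ if $a(\lambda)\ge2$. If $y_\lambda=\alpha_i$, then by \eqref{E:inv}
it is congruent to $2\alpha_0+2\beta_1+\dots+2\beta_i$ modulo $I_2$. As
$2\beta_i\in4\Lambda$ and $I_2\subseteq4\Lambda$, this proves (a).

For (b), we may treat the regular and singular components of $\ell$
separately. The operator $(1-\Psi)^{-1}\Psi$ fixes the former, so suppose
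that $\ell\in I$. By the above, $\ell$ is congruent modulo $I_2$ to a sum
of distinct elements of the form $2\alpha_0$ or $2\beta_i$. If such an
element occurred, then the corresponding coefficient of $\ell$ in the
basis $\{y_\lambda\}$ would have valuation $1$ or $2$ respectively. This
is impossible because $\ell\in8\Lambda$. Hence $\ell\in I_2$, and so
$(1-\Psi)^{-1}\Psi\ell\in I_2\subseteq4\Lambda$.
\end{proof}

\begin{theorem}\label{T:ed}
For every prime $p$ we have
\[
\Lambda/L\simeq\bigoplus_\lambda\Z/p^{\max(1,e(\lambda))}.
\]
\end{theorem}

\begin{proof}
Each regular class contributes a summand $\Z/p$, so it suffices to work
in $I$. List the singular classes as $\lambda^1,\lambda^2,\dots$ in order
of increasing $a$. If $p=2$, put the exceptional classes first among
those with $a=3$. Let $k_0$ be the number of singular classes with $e=1$
if $p$ is odd, and with $e\le2$ if $p=2$. These are the first $k_0$
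classes in the list, and they include all the special ones.

Let $M$ be the matrix that expresses the basis
$(1-\Psi)^{-1}p^{a(\lambda)}y_\lambda$ of $L\cap I$ in terms of the
$y_\mu$. Then
\[
M_{\mu\lambda}=p^{a(\mu)/2}\,\widetilde M_{\mu\lambda}\,p^{a(\lambda)/2},
\]
where $\widetilde M$ is the matrix of $(1-\Psi)^{-1}$ with respect to the
basis $\{p^{a(\lambda)/2}y_\lambda\}$ of $I\otimes\Q_p(\sqrt p)$. By
Proposition \ref{P:psi}, the entries of $\widetilde M$ are integral.
Moreover, its reduction modulo $\sqrt p$ is the direct sum of an
invertible matrix indexed by the special classes and an identity matrix.

Every $k\times k$ minor of $M$ therefore has valuation at least
$a(\lambda^1)+\dots+a(\lambda^k)$. For $k\ge k_0$, the leading principal
minor attains this bound. Let $d_1\le d_2\le\cdots$ be the valuations of
the elementary divisors of $M$. We deduce that every $d_k\ge1$, that
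$d_k=a(\lambda^k)=e(\lambda^k)$ for $k>k_0$, and that
\begin{equation}\label{E:sum}
\sum_{k\le k_0}d_k=\sum_{k\le k_0}a(\lambda^k)
=\sum_{k\le k_0}e(\lambda^k).
\end{equation}
For $p=2$, the last equality holds because the exceptional classes come
in pairs $(\alpha_i,\beta_i/2)$, with $a=1$ and $a=3$.

If $p$ is odd, then \eqref{E:sum} forces $d_k=1$ for $k\le k_0$. If
$p=2$, then the number of $k$ with $d_k=1$ is the rank of $M/2$ modulo
$2$. By Proposition \ref{P:two}(a), this is the number of classes with
$e=1$. Now \eqref{E:sum} forces the remaining $d_k$ with $k\le k_0$ to
equal $2$.
\end{proof}

\begin{corollary}\label{C:log}
If $p$ is odd, then
$U/D\simeq\bigoplus_{e(\lambda)\ge1}\Z/p^{e(\lambda)-1}$. If $p=2$, then
$U/DS\simeq\bigoplus_{e(\lambda)\ge2}\Z/2^{e(\lambda)-2}$.
\end{corollary}

\begin{proof}
For odd $p$, Proposition \ref{P:index} gives $U/D\simeq p(\Lambda/L)$.
For $p=2$ we have $\log D\subseteq L\cap4\Lambda$, and
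$[L:L\cap4\Lambda]=2^{n_0}$ by Proposition \ref{P:two}(a). Proposition
\ref{P:index} then shows that $\log D=L\cap4\Lambda$, whence
$U/DS\simeq4(\Lambda/L)$. In both cases we conclude by Theorem
\ref{T:ed}.
\end{proof}

\section{Signs of determinants}\label{S:sign}

In this section $p=2$, so that $D=\Det((\Z_2G)^\times)$ and $T_2=U/D$. In
view of \eqref{E:hom}, we must find out how the image of $S$ sits inside
$T_2$.

For $f\in U$, define $\sgn(f)\in\Lambda/2\Lambda$ by
\[
f(\chi)\equiv1+2\sgn(f)(\chi)\pmod4.
\]
This homomorphism identifies $S$ with $\Lambda/2\Lambda$. Let
$\overline B\subseteq S$ be the image of the lattice $B$ of Proposition
\ref{P:two}.

\begin{lemma}\label{L:exist}
We have $\overline B\subseteq D$.
\end{lemma}

\begin{proof}
Up to sign, each $y_\lambda$ with $e(\lambda)\le1$ is equal to
$[\eta g]$, where $g$ has odd order, and either $\eta=1$ or
$\eta=(1-h)/2$ for an involution $h$ commuting with $g$. The unit
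$u:=1-2\eta g$ of $\Z_2G$ satisfies $\sgn\Det(u)=[\eta g]$, and
\[
\log u=-2\eta g-2\eta g^2+4\eta b
\]
for some $b\in\Z_2\langle g\rangle$. Since $g^2$ is conjugate to $g$, and
$g^2h$ to $gh$, we have $[\eta g^2]=[\eta g]$. Hence
$\log\Det(u)=4[\eta(b-g)]$.

The unit $u':=\exp(4\eta(g-b))$ lies in $1+4\eta\Z_2\langle g\rangle$,
and so $\sgn\Det(u')=0$. Thus $\Det(uu')$ has logarithm zero and sign
$[\eta g]$, as required.
\end{proof}

\begin{proposition}\label{P:sign}
If $f\in D$ and $\log f\in8\Lambda$, then $\sgn(f)\in\overline B$.
\end{proposition}

\begin{proof}
Write $f=\Det(E(y))$ with $y\in J$. With the notation of Lemma
\ref{L:dwork}, set
\[
\ell:=\sum_j\ell_j=\log f,\qquad \ell':=\sum_jj\,\ell_j.
\]
We claim that $\sgn(f)$ is the class of $\ell'/2$.

Let $\chi$ be the character of a $\Z_2G$-lattice. As $y$ acts nilpotently
modulo $2$, the determinant of $E(ty)$ on this lattice has the form
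$1+2u(t)$, where $u(t)=\sum_{m\ge1}u_mt^m\in\Z_2[[t]]$ and $u_m\to0$. We
have $\sgn(f)(\chi)\equiv u(1)\pmod2$. Taking logarithms gives
\[
\sum_j\tfrac12\ell_j(\chi)\,t^{2^j}=\tfrac12\log(1+2u(t))
\equiv u(t)+u(t)^2\equiv u(t)+u(t^2)\pmod2.
\]
Hence $u_m$ is even unless $m$ is a power of $2$, and
$\tfrac12\ell_j(\chi)\equiv u_{2^j}+u_{2^{j-1}}$ for $j\ge1$. Therefore
\[
\tfrac12\ell'(\chi)\equiv\sum_{j\ge0}(2j+1)u_{2^j}\equiv u(1)\pmod2,
\]
which proves the claim.

It follows from the definition of the $\xi_j$ that
\[
(1-\Psi)\ell'=\sum_jj\,\xi_j+\Psi\ell,
\]
and so $\ell'\in L+(1-\Psi)^{-1}\Psi\ell$. Since $\ell\in L\cap8\Lambda$,
Proposition \ref{P:two} shows that $\ell'\in2B+4\Lambda$. Thus
$\sgn(f)\in\overline B$.
\end{proof}

\begin{theorem}\label{T:split}
The map $S\to T_2$ has kernel $\overline B$, and its image is a direct
summand of $T_2$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:exist}, the map factors through $S/\overline B$. Suppose
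that $s\in S$ becomes a square in $T_2$, say $s=ff_1^2$ with $f\in D$ and
$f_1\in U$. Then $\log f=-2\log f_1\in8\Lambda$ and $\sgn(f)=s$, so
$s\in\overline B$ by Proposition \ref{P:sign}. Hence
$S/\overline B\to T_2/T_2^2$ is an injective map of $\F_2$-vector spaces.
Any left inverse of it yields a retraction $T_2\to S/\overline B$.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:local}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
The rank of $R_G^{(p)}$ is the number of classes with $e_p(\lambda)\ge1$.
For odd $p$, the result therefore follows from Lemma \ref{L:tame} and
Corollary \ref{C:log}. For $p=2$, Theorem \ref{T:split} gives
$T_2\simeq S/\overline B\oplus U/DS$. By Corollary \ref{C:log}, this is
the sum of the groups $\Z/2\oplus\Z/2^{e_2(\lambda)-2}$ over the classes
with $e_2(\lambda)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
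We use the notation of the previous sections with $p=2$, and we let $l$
run over the odd primes. By \eqref{E:hom}, Theorem \ref{T:split} and
Corollary \ref{C:log}, we have
\begin{equation}\label{E:final}
\Cl(\Z G)\simeq\bigoplus_{e_2(\lambda)\ge2}\Z/2^{e_2(\lambda)-2}
\ \oplus\ \Coker\Bigl(\overline B\to\bigoplus_lT_l\Bigr).
\end{equation}

Let $A_l$ be the Sylow $2$-subgroup of $\F_l^\times$. By Lemma
\ref{L:tame}, the Sylow $2$-subgroup of $T_l$ is
$\Hom(R_G^{(l)},\Z_2)\otimes A_l$. The element of $S=\Lambda/2\Lambda$
represented by $f$ maps to $f|_{R_G^{(l)}}\otimes(-1)$ in this group.

The restriction map $\Lambda\to\Hom(R_G^{(l)},\Z_2)$ is surjective. Its
kernel is the intersection of $\Lambda$ with the $\Q_2$-span of the
$x_\mu$ for which $\mu$ is $l$-regular. Whether a class is $l$-regular
depends only on its $2$-regular part. By Proposition \ref{P:basis}(a) and
(b), the kernel is therefore spanned by the $y_\lambda$ with
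$l\nmid N_\lambda$, and the $y_\lambda$ with $l\mid N_\lambda$ map to a
basis of $\Hom(R_G^{(l)},\Z_2)$. Thus one basis of $\Lambda$ serves for
all odd primes $l$ at once.

Write $N'_\lambda$ for the odd part of $N_\lambda$. Using Theorem
\ref{T:local} for the odd part of each $T_l$, we obtain an isomorphism
\[
\bigoplus_lT_l\simeq\bigoplus_\lambda(\Z/N'_\lambda)^\times
\]
under which the class of $y_\lambda$ in $S$ maps to $-1$ in the summand
indexed by $\lambda$, and to $1$ in all the others. The group
$\overline B$ is generated by the classes of the $y_\lambda$ with
$e_2(\lambda)\le1$. Hence \eqref{E:final} is the direct sum over
$\lambda$ of the groups
\[
\begin{cases}
(\Z/N'_\lambda)^\times/\{\pm1\}&\text{if }e_2(\lambda)\le1,\\
\Z/2^{e_2(\lambda)-2}\oplus(\Z/N'_\lambda)^\times
&\text{if }e_2(\lambda)\ge2.
\end{cases}
\]
In both cases this group is isomorphic to
$(\Z/N_\lambda)^\times/\{\pm1\}$.
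\end{proof}

\begin{proof}[Proof of Corollary \ref{C:order}]
Take $G=S_n$. The matrix expressing the $\sfp_\lambda$ in terms of the
$\sfh_\mu$ is triangular, with diagonal entries
$\lambda_1\lambda_2\cdots$. For every prime $p$, Proposition
\ref{P:basis} and \eqref{E:sum} therefore give
\[
\sum_\lambda v(\lambda_1\lambda_2\cdots)=v([\Lambda:P])
=\sum_\lambda a_p(\lambda)=\sum_\lambda e_p(\lambda).
\]
So $\prod_\lambda N_\lambda=\prod_\lambda(\lambda_1\lambda_2\cdots)$. For
each $\lambda$, the integers $N_\lambda$ and $\lambda_1\lambda_2\cdots$
have the same prime divisors, and it follows that
$\prod_\lambda\varphi(N_\lambda)
=\prod_\lambda\varphi(\lambda_1\lambda_2\cdots)$. Finally,
$(\Z/N_\lambda)^\times/\{\pm1\}$ has order $\varphi(N_\lambda)/2$ unless
$N_\lambda\le2$. This happens only for the identity and for the class of
transpositions, which accounts for the factor $4$.
\end{proof}

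\end{document}
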